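\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Tunneling of a Vortex from a Round Pin: Exact Hall Angle Dependence and a Bound for Every Oscillator Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tunneling of a vortex out of a round pin of depth $U$, with the Magnus force, a vortex mass and dissipation all present. For ohmic friction $\eta$, Hall angle $\theta$ and weak driving force $F$, the action is $4\pi\eta(U/F)^2/(\pi^2-4\theta^2)$, independent of the mass and of the profile of the pin. At weak drive no mass and no oscillator bath can lower the action below that of pure Hall tunneling. At any drive the Magnus force multiplies the ohmic action by a factor between $1$ and $1/\cos^2\theta$.
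\end{abstract}

\noindent PACS${\#}$s: 74.25.Wx; 74.25.Uv; 03.65.Xp; 03.65.Yz

\bigskip

Whether a cold superconductor can hold a current depends on how fast its vortices tunnel, and such tunneling is seen in magnetic relaxation \cite{dalen} and in two-dimensional devices \cite{devices}. Ao and Thouless \cite{at} concluded that the Magnus force hinders tunneling, and that pinning and dissipation weaken its effect. Their pin is a harmonic channel which the vortex never leaves, and for the case with both pinning and dissipation their argument is qualitative. Later work on that case has used scaling estimates \cite{feigelman,morais}, a variational treatment of a cubic well \cite{kim}, or a parabolic saddle \cite{melikidze}. Escape from a localized pin at weak current has been solved without dissipation \cite{bulaevskii,gorokhov}: Gorokhov and Blatter found the action $B(U/F)^2$, where $B$ is the Magnus coefficient. We know of no exact result for such a pin when friction and the Magnus force act together.

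Here we solve that problem. The main results are the weak current law (\ref{main}), valid at every Hall angle, and the lower bound (\ref{floor}), uniform over all masses and baths. We also turn the qualitative conclusion of Ref.~\cite{at} into an inequality, eq.~(\ref{ratio}).

The model is that of Ref.~\cite{at} with a different potential:
\be
H=\frac{({\bf P}-{\bf A})^2}{2M}+V({\bf r})+\sum_j\left[\frac{{\bf p}_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}\Big({\bf q}_j-\frac{c_j\,{\bf r}}{m_j\omega_j^2}\Big)^2\right],
\ee
\be
{\bf A}=B\,(y,0),\qquad V=W(x^2+y^2)-Fy .
\ee
The mass $M$ is positive. For a film of thickness $d$ and superfluid electron density $n_s$ one has $B=hn_sd/2$, but any $B\ge0$ is allowed. The force $F$ is proportional to the current. The pin $W(\rho)$, with $\rho=x^2+y^2$, is twice continuously differentiable and satisfies
\be
W(0)=0,\qquad W(\infty)=U,\qquad -\Lambda\le W''<0
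\label{pin}
\ee
for some constant $\Lambda$. The Lorentzian $U\rho/(\rho+r_0^2)$ and the Gaussian $U(1-e^{-\rho/r_0^2})$ are examples. The metastable point is $(0,y_0)$, where $y_0$ is the smallest positive root of $2W'(y^2)y=F$. We write $\rho_0=y_0^2$ and $k_0=2W'(\rho_0)$, so that $F=k_0y_0$.

The oscillators enter through their spectral function $J(\omega)\ge0$ \cite{caldeira}, which is arbitrary as long as
\be
Z(\nu)=M\nu^2+\frac2\pi\int_0^\infty d\omega\,\frac{J(\omega)}{\omega}\,\frac{\nu^2}{\nu^2+\omega^2}
\label{Z}
\ee
is finite. We regard $Z$ as an operator in imaginary time. With $\la f,g\ra=\int fg\,d\tau$,
\be
\la f,Zg\ra=M\la\dot f,\dot g\ra+\frac12\iint K(\tau-\tau')[f(\tau)-f(\tau')][g(\tau)-g(\tau')]\,d\tau\,d\tau' ,
\label{form}
\ee
where $K(\tau)=\pi^{-1}\int_0^\infty J(\omega)e^{-\omega|\tau|}d\omega$ is nonnegative and decreases with $|\tau|$. Ohmic friction, $J=\eta\omega$, gives $Z=M\nu^2+\eta|\nu|$, and the Hall angle is then defined by $\tan\theta=B/\eta$.

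The same Hamiltonian describes a damped charge leaving a well in crossed electric and magnetic fields. Its undamped version is a classic problem of field ionization \cite{popov}, which will serve as a check.

At zero temperature, with the oscillators integrated out and with $u=y+ix$, $v=y-ix$, the Euclidean action is
\be
S=\frac12\la v,Lu\ra+\int d\tau\Big[W(uv)-\frac F2(u+v)-V(0,y_0)\Big],\qquad L=Z+B\,\partial_\tau .
\label{action}
\ee
On the bounce $x$ is imaginary \cite{jain,feigelman,gorokhov}, so $u$ and $v$ are real. They tend to $y_0$ at large $|\tau|$ and obey
\be
Lu+2W'(uv)\,u=F,\qquad L^{T}v+2W'(uv)\,v=F .
\label{eom}
\ee
Any such solution with $uv\ge0$ has $u,v\ge y_0$. To see this, suppose that the least value $m$ taken by $u$ or $v$ is below $y_0$. At that point $Lu$ (or $L^Tv$) is not positive, so $2W'(uv)m\ge F$. This forces $m>0$ and $2W'(m^2)m\ge F$, contrary to the definition of $y_0$.

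The coordinate $x$ cannot be integrated out as in Ref.~\cite{at}, because $V$ is not quadratic in it. However, $W$ is concave, so for $\rho\ge\rho_0$ it is the lower envelope of its tangents:
\be
W(\rho)-W(\rho_0)=\min_{0\le p\le k_0}\Big[e(p)+\tfrac12(k_0-p)(\rho-\rho_0)\Big],
\ee
\be
e(p)=\sup_{\rho\ge\rho_0}\Big[W(\rho)-W(\rho_0)-\tfrac12(k_0-p)(\rho-\rho_0)\Big].
\label{e}
\ee
Thus the pin acts as a spring of variable stiffness $k(\tau)=k_0-p(\tau)$, and softening it by $p$ costs the energy $e(p)$. Setting $u=y_0(1+w)$ and $v=y_0(1+\tilde w)$, we obtain
\be
S=\int e(p)\,d\tau+\frac{y_0^2}{2}\Big[\la\tilde w,(L+k)w\ra-\la p,w+\tilde w\ra\Big].
\label{quad}
\ee
This is Gaussian in both coordinates. Eliminating them leaves the real effective action
\be
S_{eff}[p]=N-\frac{y_0^2}{2}\,q,\qquad N=\int e(p)\,d\tau,\qquad q=\la p,w\ra,\qquad (L+k)w=p .
\label{seff}
\ee
We take $p$ integrable, with $0\le p\le k_0$. Then $L+k$ is coercive on the Sobolev space $H^1$, so $w\in H^1$ exists and is unique. Stationarity in $p$ gives $k=2W'(uv)$, which returns eq.~(\ref{eom}).

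The tunneling rate is $\exp(-S_c/\hbar)$, where $S_c$ is the height of the lowest pass out of the metastable state. We take this as the definition:
\be
S_c=\inf\ \max\ S_{eff}[p].
\label{Sc}
\ee
The maximum is along a family $p$, continuous in $L^1$, that leads from $p=0$ to a point with $S_{eff}<0$, and the infimum is over such families. A pointwise inequality between two effective actions implies the same inequality between their values of $S_c$.

One property of $L$ will be used repeatedly. If $\Phi$ is a nondecreasing Lipschitz function with $\Phi(0)=0$, and $f\in H^1$, then
\be
\la\Phi(f),Lf\ra\ge M\int\Phi'(f)\dot f^2\,d\tau\ge0 .
\label{mp}
\ee
This follows from eq.~(\ref{form}), since the Magnus term is a total derivative. The choice $\Phi(w)=\min(w,0)$ shows that $w\ge0$.

\medskip
{\it any current, finite pinning and dissipation} {\ }
Put $w=\psi-\chi$, $\tilde w=\psi+\chi$ and $D=Z+k$ in eq.~(\ref{quad}). Then
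\begin{align}
q&=\max_\psi\min_\chi\Big[2\la p,\psi\ra-\la\psi,D\psi\ra+\la\chi,D\chi\ra-2B\la\chi,\dot\psi\ra\Big]\label{minimax}\\
&=\max_\psi\Big[2\la p,\psi\ra-\la\psi,D\psi\ra-B^2\la\dot\psi,D^{-1}\dot\psi\ra\Big].
\end{align}
The last term generalizes the anomalous damping kernel of Ref.~\cite{at}. It lowers $q$, so $S_c$ is nondecreasing in $B$ for every bath.

For ohmic friction $D\ge\eta|\nu|$, so that term is at most $(B^2/\eta)\la\psi,|\nu|\psi\ra$. With $c=1/\cos^2\theta$ we have
\[
Z(\nu)+B^2|\nu|/\eta\le Z(c\nu).
\]
Replacing $Z(\nu)$ by $Z(c\nu)$ at $B=0$ only stretches imaginary time by $c$, and so multiplies the action by $c$. Therefore
\be
1\le\frac{S_c(B)}{S_c(B=0)}\le\frac{1}{\cos^2\theta}=1+\frac{B^2}{\eta^2}
\label{ratio}
\ee
for every mass and every current at which the pin holds.

The argument also covers the potential $V_1(y)+k_xx^2/2$ of Ref.~\cite{at}. The effective kernel there is $Z+B^2\nu^2/(Z+k_x)$, which lies between $Z(\nu)$ and $Z(c\nu)$. For $M=k_x=0$ it equals $Z(c\nu)$, and the upper bound is reached. Eq.~(\ref{ratio}) is thus a quantitative form of the statement that friction suppresses the effect of the Magnus force.

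\medskip
{\it point pin, any dissipation} {\ }
Let the pin be infinitely stiff. The vortex then sits at the origin except during an interval $0<\tau<T$, in which it is free. In that interval $u=Fg_T$, where
\be
Lg_T=1\ \text{ on }(0,T),\qquad g_T=0\ \text{ elsewhere},\qquad Q(T)=\int g_T\,d\tau .
\ee
The action is $UT-F^2Q(T)/2$, and the bounce gives
\be
S_*(U,F)=\max_{T\ge0}\Big[UT-\tfrac12F^2Q(T)\Big].
\label{Sstar}
\ee

The operator $-L$ generates a L\'evy process on the $\tau$ axis. The mass is its diffusion constant, $K$ is its jump rate, and the Magnus force is a drift of speed $B$. The function $g_T$ is its mean exit time from $(0,T)$. Let $R_t$ be the difference between the maximum and the minimum of a path up to time $t$. The starting points for which that path has not yet left the interval fill a length $(T-R_t)_+$. Hence
\be
Q(T)=\int_0^\infty{\rm E}\,(T-R_t)_+\,dt .
\label{range}
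\ee
So $Q$ is increasing and convex, $Q(0)=0$, and $Q/T\to\infty$ at large $T$. The bracket in eq.~(\ref{Sstar}) is therefore concave and has a finite maximum.

With no bath, the elementary solution of $-M\ddot g+B\dot g=1$ gives
\[
Q'(T)=(M/B^2)\big[\lambda^2-(\lambda\coth\lambda-1)^2\big],\qquad \lambda=BT/2M .
\]
The condition $Q'=2U/F^2$ is then the known equation for the tunneling time in crossed fields \cite{popov}.

We now prove that, for $B>0$ and every $M$ and $J$,
\be
Q(T)\le\frac{T^2}{2B},\qquad\text{and hence}\qquad S_*\ge B\Big(\frac UF\Big)^2 .
\label{Qbound}
\ee
Center the interval at $\tau=0$. Then $Q$ is given by eq.~(\ref{minimax}) with $p=1$, $D=Z$, and functions vanishing outside the interval. The optimal $\psi$ is even by symmetry. We need a trial $\chi$ that costs no more than $\psi$, whatever $Z$ may be.

For any even $\psi$, define on $\tau>0$
\be
f(\tau)=-\int_\tau^\infty\frac{\dot\psi(\sigma)}{\sigma}\,d\sigma,\qquad G(\tau)=\int_\tau^\infty f\,d\sigma,\qquad {\cal C}\psi=-\tau f ,
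\ee
and extend ${\cal C}\psi$ as an odd function. It vanishes outside the interval if $\psi$ does. We have $\dot\psi=\tau\dot f$ and $\psi=\tau f+G$. For smooth $\psi$ of compact support, integration by parts over $\tau>0$ gives
\begin{align}
\int(\partial_\tau{\cal C}\psi)^2&=\int\dot\psi^2, &\int({\cal C}\psi)^2&=\int\psi^2-2\int G^2,\label{hardy}\\
\int\psi&=2\int\tau f, &\int({\cal C}\psi)\,\dot\psi&=\int\tau f^2 .\label{moments}
\end{align}
The first identity is the classical isometry associated with Hardy's averaging operator \cite{bhs}. By eq.~(\ref{hardy}), ${\cal C}$ extends to all even $\psi\in H^1$, and it increases neither $\|\dot\psi\|$ nor $\|\psi\|$. Eq.~(\ref{moments}) extends by continuity to those $\psi$ that vanish outside the interval.

By eq.~(\ref{Z}), $\la\psi,Z\psi\ra$ is $M\|\dot\psi\|^2$ plus a positive superposition of the terms
\be
\int\frac{d\nu}{2\pi}\,\frac{\omega^2\nu^2}{\nu^2+\omega^2}\,|\psi_\nu|^2=\min_b\Big[\|\dot b\|^2+\omega^2\|b-\psi\|^2\Big].
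\ee
Here $b$ is the path of one oscillator, and the optimal $b$ is even. Using ${\cal C}b$ as a trial path for ${\cal C}\psi$ shows that ${\cal C}$ increases none of these terms. This is the usual interpolation argument, and it gives $\la{\cal C}\psi,Z{\cal C}\psi\ra\le\la\psi,Z\psi\ra$. With $\chi={\cal C}\psi$, eqs.~(\ref{minimax}) and (\ref{moments}) now yield
\be
Q\le\int_0^{T/2}\tau\,(8f-4Bf^2)\,d\tau\le\frac4B\int_0^{T/2}\tau\,d\tau=\frac{T^2}{2B},
\ee
which proves eq.~(\ref{Qbound}).

\medskip
{\it finite pin, weak current} {\ }
Every pin of the class (\ref{pin}) behaves as a point pin when the current is weak. Precisely, for each $0<U'<U$ there is an $F_0>0$, depending only on $W$ and $U'$, such that
\be
S_*(U',F)\le S_c\le S_*(U,F)\qquad\text{for }F<F_0 .
\label{sandwich}
\ee
The threshold $F_0$ does not depend on $M$, $J$ or $B$.

For the upper bound take the family with $p=k_0$ on $(0,T)$ and $p=0$ elsewhere. Then $N\le UT$. The function $(k_0g_T-w)_+$ vanishes outside $(0,T)$, and $L(k_0g_T-w)=0$ inside. Eq.~(\ref{mp}) therefore gives $w\ge k_0g_T$. It follows that $q\ge k_0^2Q(T)$ and $S_{eff}\le UT-F^2Q(T)/2$.

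For the lower bound we must allow every $p$, including those with many separate excursions. Fix $\delta$ by $(1-\delta)^4U=U'$. Choose $\rho_1$ with $W(\rho_1)\ge(1-\delta/3)U$, and set $\kappa=2\delta U/3\rho_1$. Let $F$ be so small that $W(\rho_0)\le\delta U/3$. Taking $\rho=\rho_1$ in eq.~(\ref{e}) shows that $e\ge(1-\delta)U$ on the set $E=\{k<\kappa\}$. The bound $W''\ge-\Lambda$ gives $e(p)\ge p^2/8\Lambda$. Thus
\be
|E|\le\frac{N}{(1-\delta)U},\qquad \|p\|^2\le8\Lambda N .
\label{EN}
\ee

We first bound the time spent far from the pin. Let $\epsilon=k_0/\kappa\delta$ and $\Omega=\{w>\epsilon\}$. In eq.~(\ref{mp}) let $\Phi$ increase to the unit step at $\epsilon$. This gives $\int_\Omega kw\le\int_\Omega p\le k_0|\Omega|$. The left side is at least $\kappa\epsilon|\Omega\setminus E|$, so $|\Omega\setminus E|\le\delta|\Omega|$ and
\be
|\Omega|\le T\equiv\frac{N}{(1-\delta)^2U}.
\label{TN}
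\ee

Next we show that $w_\epsilon=(w-\epsilon)_+$ satisfies
\be
\int w_\epsilon\,d\tau\le k_0Q(T).
\label{gaps}
\ee
Let $\varphi\ge0$ be in $H^1$ and vanish outside $\Omega$. The function $w-w_\epsilon=\min(w,\epsilon)$ is constant and maximal on $\Omega$, so $\la\varphi,L(w-w_\epsilon)\ra\ge0$ by eq.~(\ref{form}). Hence
\[
\la\varphi,Lw_\epsilon\ra\le\la\varphi,p-kw\ra\le k_0\int\varphi .
\]
Now close the gaps in $\Omega$ by the map $\sigma(\tau)=|\Omega\cap(-\infty,\tau)|$. A function $\varphi$ vanishing outside $\Omega$ is carried to a function $\varphi^\sharp\in H^1$, with $\varphi^\sharp(\sigma(\tau))=\varphi(\tau)$, which vanishes outside $(0,T)$. Its integral is unchanged, and so are the mass and Magnus terms of $\la\varphi,Lw_\epsilon\ra$. (General symmetrization inequalities for L\'evy processes \cite{banuelos} would discard the drift, which we must keep.)

For integrable $K$ the damping term is
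\[
\Big(\int K\Big)\la\varphi,w_\epsilon\ra-\iint K(\tau-\tau')\,\varphi(\tau)\,w_\epsilon(\tau')\,d\tau\,d\tau' .
\]
Closing the gaps shortens distances and $K$ is decreasing, so this term cannot increase. For general $K$ the same follows by truncating $K$ from above and passing to the limit. Therefore
\[
\la\varphi^\sharp,L(w_\epsilon^\sharp-k_0g_T)\ra\le0 .
\]
We may choose $\varphi=(w_\epsilon-k_0\,g_T\circ\sigma)_+$, which vanishes outside $\Omega$ because $g_T\ge0$. Eq.~(\ref{mp}) then forces $\varphi^\sharp=0$. So $w_\epsilon^\sharp\le k_0g_T$, which proves eq.~(\ref{gaps}).

It remains to collect terms. On $E$ we use $pw\le k_0(w_\epsilon+\epsilon)$. Outside $E$ we use $\kappa\int_{E^c}w^2\le\la w,(L+k)w\ra=q$. This gives
\be
q\le k_0^2Q(T)+k_0\epsilon|E|+\|p\|\sqrt{q/\kappa}.
\ee
The last term is at most $\delta q+\|p\|^2/4\delta\kappa$. By eq.~(\ref{EN}),
\be
(1-\delta)q\le k_0^2Q(T)+CN,\qquad C=\frac{4W'(0)^2}{\kappa\delta(1-\delta)U}+\frac{2\Lambda}{\delta\kappa}.
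\ee
Since $y_0\to0$ with $F$, we may require $y_0^2C\le2\delta(1-\delta)$. Eqs.~(\ref{seff}) and (\ref{TN}) then give
\be
S_{eff}[p]\ge\frac{1}{1-\delta}\Big[U'T-\tfrac12F^2Q(T)\Big].
\ee
The bracket is concave in $T$ and vanishes at $T=0$, so it is negative only beyond its maximum. Along any family in eq.~(\ref{Sc}), $T$ varies continuously from zero to a value where the bracket is negative. It therefore passes through the maximum, where $S_{eff}\ge S_*(U',F)$. This completes the proof of eq.~(\ref{sandwich}).

Combining it with eq.~(\ref{Qbound}), we find
\be
S_c\ge B\Big(\frac{U'}{F}\Big)^2\qquad\text{for }F<F_0\text{ and all }M,\ J .
\label{floor}
\ee
For $B=hn_sd/2$ this says that $S_c/\hbar$ is at least $2\pi$ times the number of Cooper pairs in a square of side $U'/F$. It needs no knowledge of the vortex mass or of the mechanism of damping.

\medskip
{\it ohmic dissipation, any Hall angle} {\ }
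Suppose that $Z(\nu)/|\nu|\to\eta>0$ as $\nu\to0$. The ratio $Q(T)/T^2$ is the value of $Q(1)$ for the operator with symbol $TL(\nu/T)$, and as $T\to\infty$ this symbol tends to $\eta|\nu|+iB\nu$. Pointwise convergence of L\'evy exponents implies convergence of the processes in law on path space \cite{kallenberg}, and hence convergence in law of $R_t$.

To pass to the limit in eq.~(\ref{range}), choose $t_0$ such that the limiting process has a positive chance of moving more than a unit distance in time $t_0$. Independence of increments then bounds the probability of $R_t<1$ by a decaying exponential in $t$, uniformly for large $T$. Dominated convergence applies, and we need only solve the problem with $L=\eta|\nu|+B\partial_\tau$.

This operator generates a Cauchy process with drift, whose Green function on an interval is known \cite{profeta}. The one integral that we need is quickly derived. Let
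\be
a=\frac12+\frac\theta\pi,\qquad \Psi(z)=z^a(z-T)^{1-a}-z+(1-a)T .
\ee
The function $\Psi$ is analytic in the upper half plane and decays at infinity, so on the real axis $|\nu|\Psi=-i\Psi'$. Consequently $L\,{\rm Im}\,\Psi={\rm Im}[(B-i\eta)\Psi']$. Outside $(0,T)$ the function $\Psi$ is real. Inside, its first term has the constant phase $\pi/2-\theta$, while $B-i\eta$ has the opposite phase. Hence $L\,{\rm Im}\,\Psi=\eta$ there, and
\be
g_T=\frac{\tau^a(T-\tau)^{1-a}}{\sqrt{\eta^2+B^2}},\qquad Q(T)=\frac{\pi a(1-a)}{2\eta}\,T^2 .
\ee
This $g_T$ is continuous and is smooth inside the interval, so Dynkin's formula identifies it with the mean exit time.

Inserting $Q$ in eq.~(\ref{Sstar}), and letting $U'\to U$ in eq.~(\ref{sandwich}), we arrive at
\be
\lim_{F\to0}\Big(\frac FU\Big)^2S_c=\frac{4\pi\eta}{\pi^2-4\theta^2},\qquad\tan\theta=\frac B\eta .
\label{main}
\ee
The mass, the cutoff of the bath and the profile of the pin have all dropped out. The limiting bounce is $y\pm ix=Fg_T(\tau),\ Fg_T(T-\tau)$, with $T=2S_c/U$.

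For $B=0$ the right side of eq.~(\ref{main}) is $4\eta/\pi$, and the Magnus force multiplies this by $1/(1-4\theta^2/\pi^2)$. At $\theta=45^\circ$ the factor is $4/3$, against $2$ for the unpinned case of Ref.~\cite{at}. For $\eta\ll B$ the right side is $B+\eta/\pi+\dots$, which recovers the result of Ref.~\cite{gorokhov}, gives its first correction, and shows that eq.~(\ref{floor}) is sharp.

In terms of $\vartheta=\pi/2-\theta$ the right side is $B(\tan\vartheta/\vartheta)/(1-\vartheta/\pi)$. This increases with $\eta$ at fixed $B$. Friction therefore reduces the relative effect of the Magnus force, but at weak current it never speeds up the escape from a round pin. The unpinned case of Ref.~\cite{at} is different, since its effective friction $\eta+B^2/\eta$ decreases with $\eta$ for $\eta<B$.

\medskip
{\it superohmic and subohmic dissipation} {\ }
Let $J=\eta\omega^se^{-\omega/\omega_c}$. For $s>1$ and $B>0$ the symbol $TL(\nu/T)$ tends to $iB\nu$. The limiting process is a pure drift with $Q=T^2/2B$, and the same argument gives
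\be
S_c\simeq B(U/F)^2\qquad(s>1,\ F\to0).
\ee
For $0<s<1$ the symbol $T^sL(\nu/T)$ tends to $\eta_s|\nu|^s$, with $\eta_s=\eta/\sin(\pi s/2)$. The mean exit time for $|\nu|^s$ is $[\tau(T-\tau)]^{s/2}/\Gamma(1+s)$ \cite{getoor}. Hence $Q\simeq\gamma_sT^{1+s}/\eta_s$, with $\gamma_s=\Gamma(1+s/2)^2/[\Gamma(1+s)\Gamma(2+s)]$, and
\be
S_c\simeq\frac{sU}{1+s}\left[\frac{2\eta_sU}{(1+s)\gamma_sF^2}\right]^{1/s}\qquad(0<s<1,\ F\to0).
\ee
A superohmic bath thus drops out of the leading exponent, while a subohmic bath removes the Magnus force from it. The correspondence $s\to2-s$ of Ref.~\cite{at} does not survive for a localized pin.

\medskip
{\it point pin, finite temperature} {\ }
For $L=\eta|\nu|+B\partial_\tau$, the bounce with one excursion per period $\hbar\beta$ can also be found exactly. Rescale the period to $2\pi$, so that the excursion occupies $(-\alpha,\alpha)$ with $\alpha=\pi T/\hbar\beta$. Define
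\[
\zeta(z)=\frac{\sin\frac12(z-\alpha)}{\sin\frac12(z+\alpha)},\qquad c_1=\frac{\sin a\alpha}{\sin\alpha},\qquad c_2=\frac{\sin(1-a)\alpha}{\sin\alpha},
\]
and let
\be
\Psi'=c_1\zeta^{1-a}+c_2\zeta^{-a}-1,\qquad\Psi(\pi)=0 .
\ee
As $z\to i\infty$ we have $\zeta\to e^{i\alpha}$ and $\Psi'\to0$, so $\Psi$ is periodic and bounded. The phase of $\zeta$ is $\pi$ on the excursion and zero off it. As before, $g_T={\rm Im}\,\Psi/\eta$, and now $Q=(2\pi/\eta)\,{\rm Im}\,\Psi(i\infty)$. Direct differentiation gives
\[
\partial_\alpha\Psi'=\partial_z\big(c_1\zeta^{1-a}-c_2\zeta^{-a}\big).
\]
Integrating this from $\pi$ to $\pi+i\infty$ and restoring units, we obtain
\be
Q'(T)=\frac{\hbar\beta}{\eta}\,\frac{\sin a\alpha\,\sin(1-a)\alpha}{\sin\alpha}.
\ee
The action is $UT-\frac12F^2\int_0^TQ'$, with $T$ fixed by the unique root in $(0,\pi)$ of
\be
\cot a\alpha+\cot(1-a)\alpha=\frac{\hbar\beta F^2}{2\eta U}.
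\ee
At low temperature this gives
\be
S_*(\beta)=S_*\left[1-\frac{\pi^2-4\theta^2}{6}\Big(\frac{S_*}{\hbar\beta U}\Big)^2+\dots\right],
\ee
so the quadratic thermal correction disappears in the Hall limit. For $\eta\to0$ the action is $B(U/F)^2$ when $\hbar\beta>2BU/F^2$, and $\hbar\beta U-(\hbar\beta F)^2/4B$ otherwise. Both branches agree with Ref.~\cite{gorokhov}.

\medskip
In summary, the weak current action for a vortex leaving a round pin has been found in closed form at every Hall angle, and for subohmic and superohmic baths as well. Pure Hall tunneling sets a lower bound that holds for all masses and oscillator baths. At any current the effect of the Magnus force on ohmic tunneling is limited by the Hall angle alone.

These results concern the semiclassical exponent as defined by eq.~(\ref{Sc}), and not the prefactor. For a smooth pin we have bounded that minimax without proving that a single trajectory attains it. The reduction (\ref{sandwich}) has been proved only at zero temperature, so the thermal formulas refer to the single excursion from a point pin.

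\begin{thebibliography}{99}
\bibitem{dalen} A.J.J. van Dalen, R. Griessen, S. Libbrecht, Y. Bruynseraede, and E. Osquiguil, Phys. Rev. {\bf B54}, 1366 (1996).
\bibitem{devices} M. Perego {\it et al.}, arXiv:2601.21735; J.T. McCourt {\it et al.}, arXiv:2602.20148.
\bibitem{at} P. Ao and D.J. Thouless, Phys. Rev. Lett. {\bf 72}, 132 (1994).
\bibitem{feigelman} M.V. Feigel'man, V.B. Geshkenbein, A.I. Larkin, and S. Levit, JETP Lett. {\bf 57}, 711 (1993).
\bibitem{morais} C. Morais Smith, A.O. Caldeira, and G. Blatter, Phys. Rev. {\bf B54}, R784 (1996).
\bibitem{kim} G.-H. Kim and M. Shin, Physica {\bf C303}, 73 (1998); arXiv:cond-mat/0206285.
\bibitem{melikidze} A. Melikidze, Phys. Rev. {\bf B64}, 024515 (2001).
\bibitem{bulaevskii} L.N. Bulaevskii, A.I. Larkin, M.P. Maley, and V.M. Vinokur, Phys. Rev. {\bf B52}, 9205 (1995).
\bibitem{gorokhov} D.A. Gorokhov and G. Blatter, {\it Quantum depinning of a pancake-vortex from a columnar defect}, arXiv:cond-mat/9802016.
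\bibitem{caldeira} A.O. Caldeira and A.J. Leggett, Ann. Phys. (NY) {\bf 149}, 374 (1983).
\bibitem{popov} L.P. Kotova, A.M. Perelomov, and V.S. Popov, Sov. Phys. JETP {\bf 27}, 616 (1968). See also eq.~(9) of V.A. Gani and V.M. Weinberg, arXiv:physics/9808041.
\bibitem{jain} J.K. Jain and S. Kivelson, Phys. Rev. {\bf B37}, 4111 (1988).
\bibitem{bhs} A. Brown, P.R. Halmos, and A.L. Shields, Acta Sci. Math. (Szeged) {\bf 26}, 125 (1965).
\bibitem{banuelos} R. Ba\~nuelos and P.J. M\'endez-Hern\'andez, {\it Symmetrization of L\'evy processes and applications}, arXiv:0907.1598.
\bibitem{kallenberg} O. Kallenberg, {\it Foundations of Modern Probability}, 2nd ed. (Springer, New York, 2002), Chap. 15.
\bibitem{profeta} C. Profeta and T. Simon, {\it On the harmonic measure of stable processes}, arXiv:1501.03926.
\bibitem{getoor} R.K. Getoor, Trans. Amer. Math. Soc. {\bf 101}, 75 (1961).
\end{thebibliography}

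\end{document}
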